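# A short proof of Devriendt's characterization of resistance nonnegative graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devriendt proved that three properties of a connected graph are equivalent: it admits edge weights of nonnegative resistance curvature; some positive distribution on its spanning trees has all expected degrees at most two; and the relative interior of its spanning tree polytope meets twice its matching polytope. The known proof rests on Edmonds' matching polytope theorem and Birch's theorem. We give a short proof that uses neither. The main step is to differentiate one linear system along the edges of a spanning tree, which produces a triangular matrix, and to compare degrees in its determinant. The proof also shows that the weights can always be taken of the form $c_{uv}=a_ua_v$.

## 1. The theorem

Let $G=(V,E)$ be a finite, simple, connected graph with $n\ge2$ vertices. (For $n=1$ the theorem is trivial.) Let $\mathcal T$ be its set of spanning trees, and let $d_T(v)$ be the degree of $v$ in $T$. For $F\subseteq E$ and $w\in\mathbb R^E$, write $\chi_F$ for the indicator vector of $F$ and put $w(F)=\sum_{e\in F}w_e$. Set

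$$P=\operatorname{conv}\{\chi_T: T\in\mathcal T\},\qquad M=\operatorname{conv}\{\chi_N: N\text{ a matching}\},$$

and let $P^\circ$ be the relative interior of $P$.

A probability distribution $\mu$ on $\mathcal T$ has *marginal vector* and *expected degrees*

$$x(\mu)=\sum_T\mu(T)\chi_T,\qquad d_\mu(v)=\sum_T\mu(T)d_T(v)=\sum_{e\ni v}x(\mu)_e .$$

The distribution is called

- *log-linear* if it equals $\mu_c$ for some $c\in\mathbb R_{>0}^E$, where $\mu_c(T)$ is proportional to $\prod_{e\in T}c_e$;
- *positive* if $\mu(T)>0$ for all $T$;
- *non-separable* if no proper face of $P$ contains all the $\chi_T$ with $\mu(T)>0$.

For edge weights $c>0$, the effective resistance of an edge $e$ is $\omega_e=x(\mu_c)_e/c_e$. The *resistance curvature* [2] at $v$ is

$$p_v(c)=1-\tfrac12\sum_{e\ni v}c_e\omega_e=1-\tfrac12d_{\mu_c}(v).\tag{1}$$

The graph is *resistance nonnegative* (RN) if some $c$ gives $p_v(c)\geq0$ for all $v$. It is *resistance positive* (RP) if some $c$ gives $p_v(c)>0$ for all $v$. These are the definitions of [1].

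**Theorem** (Devriendt [1, Theorems 3.8 and 4.1]). *The following are equivalent.*

- **(a)** *$G$ is RN.*
- **(b)** *Some log-linear distribution has all expected degrees at most $2$.*
- **(c)** *Some positive distribution has all expected degrees at most $2$.*
- **(d)** *Some non-separable distribution has all expected degrees at most $2$.*
- **(e)** *$P^\circ\cap2M\neq\emptyset$.*

*Statements (a)–(d) remain equivalent when "RN" is replaced by "RP" and "at most $2$" by "less than $2$".*

## 2. Previous proofs and what is new

The theorem has two nontrivial steps.

**From trees to matchings.** The harder step shows that a point of $P$ with all degrees at most $2$ lies in $2M$. Devriendt checks the odd-set inequalities and applies Edmonds' description of $M$ [3]. Garcia [4, §2] argues in the same way, and the recent papers [5, 6] quote the characterization from [1]. This deduction is short because Edmonds' theorem carries the difficulty.

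The simplest complete proofs I know therefore include one of the short proofs of Edmonds' theorem. Lovász's proof [7] classifies the facets of $M$, using an extremal choice and an exchange along alternating paths. Schrijver's proof [8] takes a minimal counterexample, finds a tight odd cut, contracts each side, and glues two convex combinations. It then reduces matchings to perfect matchings.

**From a distribution to weights.** For this step Devriendt applies Birch's theorem [9], which realizes all edge marginals. Birch's theorem is usually proved by maximizing likelihood or entropy; see [10], and [11] for spanning trees. A related prescribed-curvature flow is studied in [12], whose full text I have not seen.

**What is new.** The main contribution is the proof of Lemma 1, which replaces Edmonds' theorem by the single identity (3). The proof has no odd-set inequalities, alternating-path exchanges, contractions, induction or minimal counterexample. It does not reprove Edmonds' theorem. It uses the spanning tree itself to make a matrix triangular, whereas the earlier proof retains from the tree only its odd-set inequalities.

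Lemma 2 is the classical Poisson likelihood argument [9, 10], and I claim no novelty for that method. The only change is to fit the $n$ expected degrees instead of all edge marginals. This suffices, and it gives the additional conclusion that every attainable curvature vector is attained by weights $c_{uv}=a_ua_v$.

**Borrowed ideas.** The skew-symmetric matrix and the cancellation of odd cycles are due to Tutte [13]. Cygan, Gabow and Sankowski [14] obtain vertex potentials from degrees of cofactors of a weighted Tutte matrix; their analysis relies on Edmonds' duality theory. Inequality (4) has the form of a Held–Karp bound with vertex penalties [15]. I have not found identity (3), or this use of it, in the literature.

The proof below uses only elementary linear algebra, calculus and convexity.

## 3. From trees to matchings

We use weighted degrees. Give each indeterminate $t$ a real degree $\deg t$. The degree of a monomial is the sum of the degrees of its factors. The degree of a polynomial is the largest degree of its monomials, with $\deg0=-\infty$. Finally, $\deg(f/g)=\deg f-\deg g$. The usual rules hold:

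$$\deg(fg)=\deg f+\deg g,\qquad \deg(f+g)\le\max(\deg f,\deg g),\qquad \deg\frac{\partial f}{\partial t}\le\deg f-\deg t .$$

They are immediate for polynomials. They pass to rational functions by common denominators and the quotient rule.

**Lemma 1.** *If $\mu$ is any distribution on $\mathcal T$ with $d_\mu(v)\le2$ for all $v$, then $x(\mu)\in2M$.*

**Proof.** Fix $w\in\mathbb R^E$, and let $\nu$ be the maximum of $w(N)$ over all matchings $N$. Since $2M$ is closed and convex, it suffices to show that $w\cdot x(\mu)\le2\nu$.

*The matrix.* Let $B$ be the $V\times V$ matrix with an indeterminate $B_{vv}$ of degree $0$ for each vertex, an indeterminate $B_{uv}=-B_{vu}$ of degree $w_{uv}$ for each edge, and zeros elsewhere.

Expand $\det B$ over permutations. Reversing an odd cycle of length at least $3$ negates a term. So the terms with such a cycle cancel in pairs: reverse the first such cycle, in a fixed order of vertex sets. In any other nonzero term, all nontrivial cycles are even, and the edge factors split into two matchings. (A transposition puts its edge in both.) Hence

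$$\deg\det B\le2\nu.\tag{2}$$

Let $z$ be the solution of $Bz=\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Since $B$ can be specialized to the identity matrix, $z$ exists and each $z_v$ is a nonzero rational function. Put $y_v=\deg z_v$, and choose a vertex $r$ with $y_r$ largest.

*The identity.* Let $T$ be any spanning tree, rooted at $r$. Let $\pi(v)$ be the parent of $v$, with $\pi(r)=r$. Write $\partial_v$ for the derivative with respect to $B_{v,\pi(v)}$, and let $J$ be the matrix whose column $v$ is $\partial_vz$. Differentiating $Bz=\mathbf 1$ gives $B\,\partial_vz=-(\partial_vB)z$. In terms of the unit vectors $\mathbf e_v$, this reads

$$B\,\partial_rz=-z_r\mathbf e_r,\qquad B\,\partial_vz=-z_{\pi(v)}\mathbf e_v+z_v\mathbf e_{\pi(v)}\quad(v\ne r).$$

So if parents are listed before their children, $BJ$ is triangular with diagonal entries $-z_{\pi(v)}$. A vertex $v\neq r$ has $d_T(v)-1$ preimages under $\pi$, and $r$ has $d_T(r)+1$. Therefore

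$$\det B\cdot\det J=\pm\,z_r^{2}\prod_{v}z_v^{\,d_T(v)-1}.\tag{3}$$

*Comparing degrees.* The entry $J_{uv}=\partial_vz_u$ has degree at most $y_u-\deg B_{v,\pi(v)}$. Each term of $\det J$ uses every row and every column once, so $\deg\det J\le\sum_vy_v-w(T)$. Taking degrees in (3) and using (2), we get

$$w(T)\le2\nu-2y_r+\sum_v\bigl(2-d_T(v)\bigr)y_v.\tag{4}$$

Neither $y$ nor $r$ depends on $T$. Averaging (4) over $\mu$ gives

$$w\cdot x(\mu)\le2\nu-2y_r+\sum_v\bigl(2-d_\mu(v)\bigr)y_v .$$

The coefficients $2-d_\mu(v)$ are nonnegative and add up to $2n-2(n-1)=2$. So the last sum is at most $2y_r$, and $w\cdot x(\mu)\le2\nu$. ∎

## 4. From a distribution to weights

**Lemma 2.** *For every positive distribution $\mu$ there is $a\in\mathbb R_{>0}^V$ such that, with $c_{uv}=a_ua_v$, the distribution $\mu_c$ has the same expected degrees as $\mu$.*

**Proof.** For $s\in\mathbb R^V$, put $s_T=\sum_vs_vd_T(v)$ and

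$$\Phi(s)=\sum_T\bigl(e^{s_T}-\mu(T)s_T\bigr).$$

Since $\mu(T)>0$, each summand is bounded below and tends to $+\infty$ as $s_T\to\pm\infty$. The vectors $(s_T)_{T\in\mathcal T}$ form a linear subspace of $\mathbb R^{\mathcal T}$, which is closed. Hence $\Phi$ attains its minimum. At a minimizer, $\partial\Phi/\partial s_v=0$ says that

$$\sum_Te^{s_T}d_T(v)=d_\mu(v)\qquad(v\in V).\tag{5}$$

Summing over $v$ and dividing by $2(n-1)$ gives $\sum_Te^{s_T}=1$. Take $a_v=e^{s_v}$. Then $\prod_{uv\in T}a_ua_v=e^{s_T}$, so $\mu_c(T)=e^{s_T}$, and (5) is the claim. ∎

## 5. Proof of the theorem

We recall two standard facts, valid for any polytope.

**(i)** *A distribution $\mu$ is non-separable if and only if $x(\mu)\in P^\circ$.* Indeed, $P^\circ$ is $P$ with its proper faces removed. A convex combination of points of $P$ with positive coefficients lies in a face exactly when all those points do.

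**(ii)** *Every $x\in P^\circ$ is the marginal vector of a positive distribution.* Let $b$ be the average of all the $\chi_T$. For small $\varepsilon>0$, the point $x'=x+\varepsilon(x-b)$ lies in $P$. Then $x=(x'+\varepsilon b)/(1+\varepsilon)$ gives every tree a positive coefficient.

Now (a)⇔(b) is formula (1). The implications (b)⇒(c)⇒(d) hold because log-linear distributions are positive and positive ones are non-separable. Facts (i) and (ii) give (d)⇒(c), and Lemma 2 gives (c)⇒(b). Each of these steps preserves the expected degrees exactly, so they prove the RP version too.

If (d) holds for $\mu$, then $x(\mu)\in P^\circ$ by (i) and $x(\mu)\in2M$ by Lemma 1. This gives (e).

Conversely, let $x\in P^\circ\cap2M$. A matching has at most one edge at each vertex, so $\sum_{e\ni v}x_e\le2$ for all $v$. Fact (ii) now gives (c). ∎

## 6. Complements

Nothing in this section is needed for the theorem.

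**Product weights.** Apply Lemma 2 to $\mu=\mu_{c'}$, for arbitrary weights $c'>0$. By (1), the curvature vector $p(c')$ is also attained by weights $c_{uv}=a_ua_v$. In particular, every RN or RP graph has witnessing weights of this form.

**All weightings of nonnegative curvature.** The proof of Lemma 2 also works with $s\in\mathbb R^E$ and $s_T=s(T)$. It then yields weights $c_e=\exp(s_e)$ with $x(\mu_c)=x(\mu)$, which is the existence part of Birch's theorem for spanning trees. Together with Lemma 1, (i) and (ii), this recovers the finer statement of [1, Remark 4.2]:

$$\{x(\mu_c):c>0,\ p(c)\ge0\}=P^\circ\cap2M.$$

**Hamiltonian ⊊ RP ⊆ 1-tough.** The remaining results announced in the abstract of [1] follow from the theorem by known counting arguments; compare [5, Lemma 13] and [4, §3]. The last inclusion goes back to Fiedler [16, Theorem 3.4.18].

Deleting a uniformly random edge from a Hamiltonian cycle gives a spanning tree with all expected degrees $2-2/n$. Mixing in a small multiple of the uniform distribution on $\mathcal T$ makes the distribution positive and keeps these degrees below $2$. So Hamiltonian graphs are RP. The Petersen graph is not Hamiltonian, but it is RP: by vertex-transitivity, its uniform spanning tree has all expected degrees $2-2/n$.

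Finally, suppose $G$ is RP and $G-U$ has $k\ge2$ components. Contracting these components shows that every spanning tree has at least $|U|+k-1$ edges meeting $U$. For a distribution $\mu$ with all expected degrees below $2$, it follows that

$$|U|+k-1\le\sum_{v\in U}d_\mu(v)<2|U|.$$

Thus $k\le|U|$, so $G$ is 1-tough.
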